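\documentclass[12pt]{amsart}
\usepackage{amssymb,longtable}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{sone}{Step 1}
\newtheorem*{stwo}{Step 2}
\newtheorem*{sthree}{Step 3}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ort}{\mathrm O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Uniruledness of moduli spaces of special cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By restricting modular forms along flags of Noether--Lefschetz loci, we bound from below the weight of an orthogonal modular form which vanishes on all root hyperplanes. We deduce that the moduli space $\cC_d$ of special cubic fourfolds of discriminant $d$ is uniruled for $d=48,50,54$ and $56$. These were the four smallest discriminants for which the Kodaira dimension was unknown. Hence $\cC_d$ is uniruled whenever $d\le 56$.
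\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth complex cubic fourfold is called \emph{special} if it contains a surface which is not homologous to a complete intersection. Hassett \cite{has} showed that the special cubic fourfolds form countably many irreducible divisors $\cC_d$ in the moduli space of all cubic fourfolds. The index $d$, called the discriminant, runs over the integers $d>6$ with $d\equiv 0,2 \pmod 6$. Each $\cC_d$ has dimension $19$, and it is an open problem to find the Kodaira dimension of all of them.

For small $d$ this has been done by exhibiting the surfaces. The classical cases in \cite{has}, together with the work of Nuer \cite{nuer}, give the unirationality of $\cC_d$ for $d\le 38$ and $d=44$. Lai \cite{lai} proved that $\cC_{42}$ is uniruled, and Farkas and Verra \cite{fv} that it is unirational. In the other direction, Tanimoto and V\'arilly-Alvarado \cite{tva} used the method of \cite{ghs} to show that $\cC_d$ is of general type for large $d$, and that $\cC_{86}$ already has nonnegative Kodaira dimension. They were left with twenty discriminants about which nothing was known, the smallest being $48,50,54,56$. We prove that \emph{$\cC_d$ is uniruled, and so has Kodaira dimension $-\infty$, for these four values} (Theorem \ref{thm:main}). We do not decide the other sixteen.

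The divisor $\cC_d$ is dominated by the modular variety of an even lattice $L_d$ of signature $(19,2)$, and pluricanonical forms on that variety give modular forms of weight $19m$ which vanish to order $m$ on every root hyperplane. Such a form cannot exist if the root hyperplanes have total degree greater than $19$. This criterion has its origin in work of Gritsenko and Hulek \cite{gh} and Peterson \cite{pet}, and is developed in \cite{bbfw} and \cite{bar}. For $L_d$ the degree is close to $106/\sqrt d$. It is less than $15.4$ in our four cases, so the criterion does not apply.

Our method is to enlarge the lattice of algebraic cycles. If the new classes are well chosen, the root hyperplanes have larger degree on the resulting subvariety than on the whole space. The difficulty is that the modular form may vanish on this subvariety to an unknown order. We therefore add the classes one at a time, and use the fact that vanishing on one hyperplane forces vanishing on its whole orbit. Section \ref{sec:latt} contains the lattice theory for this, and Section \ref{sec:deg} estimates degrees. In Section \ref{sec:slope} we obtain linear inequalities in the unknown orders of vanishing, and in Section \ref{sec:comp} we compute their coefficients. The data for the four discriminants and the proof of uniruledness are in Section \ref{sec:data}; all entries can be checked with a pocket calculator.

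Each step of the restriction is a quasi-pullback in the sense of \cite{bkps} and \cite{ghs}, and successive orders of vanishing along a flag are the basic tool in the theory of Okounkov bodies \cite{lm}. For a flag of length one, our coefficient $I_{1,1}$ is the self-intersection number which Barros, Flapan and Zuffetti \cite{bfz} use to find extremal divisors.

\section{Lattices and Flags}\label{sec:latt}

Let $T$ be an even lattice of signature $(n,2)$. We put $q(x)=\ip xx/2$, and call $r\in T$ a \emph{root} if $q(r)=1$. The discriminant group $G_T=T^*/T$ carries a form $q_T$ with values in $\Q/\Z$, and $\bar x$ denotes the class of $x\in T^*$. Let $\cD_T$ be a component of
$$\{[z]\in\mathbb P(T\otimes\mathbb C) : \ip zz=0,\ \ip z{\bar z}<0\}.$$
The isometries of $T$ preserving $\cD_T$ form the group $\Ort^+(T)$, and those which also act trivially on $G_T$ form $\widetilde\Ort^+(T)$. The latter group contains the reflections in all roots. The hyperbolic plane is denoted $U$.

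\subsection{Results of Nikulin and Eichler}

We use \cite[1.13.5, 1.14.2]{nik} and Eichler's criterion \cite[Proposition 3.3]{ghs2} in the following form.

\begin{thm}\label{thm:nik}
Suppose that $G_T$ is generated by at most $n-3$ elements.

(i) $T$ has $U\perp U$ as an orthogonal summand.

(ii) The map $\Ort^+(T)\to\Ort(q_T)$ is surjective.

(iii) Two primitive vectors of $T^*$ with the same norm and the same class in $G_T$ are equivalent under $\widetilde\Ort^+(T)$.
\end{thm}

\subsection{Example: the lattices $L_d$}\label{sec:Ld}

The primitive cohomology of a cubic fourfold is $\Lambda=A_2\perp U^2\perp E_8^2$. The transcendental lattice of a very general member of $\cC_d$ is a primitive sublattice $L_d\subset\Lambda$ of signature $(19,2)$, whose discriminant group has order $d$. By \cite[Proposition 3.2.5]{has} we may choose generators so that
$$
\begin{array}{lll}
G_{L_d}=\Z/3\oplus\Z/(d/3), & q(\alpha,\beta)=\dfrac{\alpha^2}3-\dfrac{3\beta^2}{2d}, & \text{if } d\equiv0\pmod 6,\\[10pt]
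G_{L_d}=\Z/d, & q(\beta)=-\dfrac{3\beta^2}{2d}, & \text{if } d\equiv2\pmod 6.
\end{array}
$$
(In the second case our generator is three times Hassett's.) By Voisin's Torelli theorem \cite{voi} and \cite{has}, $\cC_d$ is birational to the image of the finite map
\begin{equation}\label{eq:map}
\widetilde\Ort^+(L_d)\backslash\cD_{L_d}\longrightarrow\widetilde\Ort^+(\Lambda)\backslash\cD_\Lambda .
\end{equation}
From now on $L=L_d$.

\subsection{Flags}

\begin{defn}
A \emph{flag} of length $j\le5$ is an ordered basis $x_1,\dots,x_j$ of a positive definite primitive sublattice $X$ of $L^*$. Its \emph{matrix} is the integer matrix $M=(d\ip{x_i}{x_l})$.
\end{defn}

For $0\le h\le j$ let $X_h$ be the span of $x_1,\dots,x_h$, let $M_h$ be the corresponding block of $M$, and let $T_h=L\cap X_h^\perp$. This is a lattice of signature $(19-h,2)$, and its domain $\cD_h$ lies in $\cD_0=\cD_L$. Since $X_h$ is primitive, we have dual exact sequences
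\begin{equation}\label{eq:exact}
0\to T_h\to L\to\Z^h\to0,\qquad 0\to X_h\to L^*\to T_h^*\to0,
\end{equation}
where $L\to\Z^h$ is given by pairing with $x_1,\dots,x_h$, and $L^*\to T_h^*$ is orthogonal projection. It follows that $G_{T_h}$ has order
$$D_h=d^{\,1-h}\det M_h ,$$
and that there is an exact sequence
\begin{equation}\label{eq:gens}
\Z^h\to G_{T_h}\to G_L/\langle\bar x_1,\dots,\bar x_h\rangle\to0 .
\end{equation}
In particular $G_{T_h}$ needs at most $h+2$ generators, so Theorem \ref{thm:nik} applies to $T_h$. Extending by the identity on $X_h$, we regard $\widetilde\Ort^+(T_h)$ as a subgroup of $\widetilde\Ort^+(L)$. Finally we put
$$A_h=d\,D_h\,M_h^{-1},\qquad Q_h(\kappa)=\frac{\kappa^tA_h\kappa}{2D_h}\quad(\kappa\in\Q^h).$$
Thus $Q_h(\kappa)$ is the value of $q$ on the vector of $X_h\otimes\Q$ whose products with $x_1,\dots,x_h$ are $\kappa_1,\dots,\kappa_h$.

\begin{lemma}\label{lem:coset}
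Let $\gamma\in G_L$, and let $\kappa\in\Q^h$ satisfy $\kappa_l\equiv\ip\gamma{\bar x_l}\pmod\Z$ for $l\le h$. Then the set of $y\in L^*$ with $\bar y=\gamma$ and $\ip y{x_l}=\kappa_l$ for all $l\le h$ projects bijectively onto a coset of $T_h$ in $T_h^*$. The projection $y'$ of $y$ has $q(y')=q(y)-Q_h(\kappa)$.
\end{lemma}

\begin{proof}
By the first sequence in \eqref{eq:exact}, the set is nonempty and is a single orbit under translation by $T_h$. The formula follows from the meaning of $Q_h$.
\end{proof}

\begin{lemma}\label{lem:flags}
Let $j\le 5$, let $\gamma_1,\dots,\gamma_j\in G_L$, and let $M$ be a positive definite symmetric matrix with
\begin{equation}\label{eq:cong}
M_{ii}\equiv 2d\,q(\gamma_i)\pmod{2d},\qquad M_{il}\equiv d\ip{\gamma_i}{\gamma_l}\pmod d .
\end{equation}
Then there is a flag with classes $\gamma_i$ and matrix $M$, and it is unique up to $\widetilde\Ort^+(L)$.
\end{lemma}

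\begin{proof}
Suppose that $x_1,\dots,x_h$ are given. By Lemma \ref{lem:coset} and \eqref{eq:exact}, choosing $x_{h+1}$ amounts to choosing a primitive vector of $T_h^*$ in a given coset with a given value of $q$. By \eqref{eq:cong}, this value is congruent modulo $\Z$ to the values on the coset. Write $T_h=U\perp T'$, let $e,f$ be the standard basis of $U$, and take $y_0\in T'^*$ in the coset. Then $y_0+e+af$ is such a vector for a suitable integer $a$. By Theorem \ref{thm:nik}(iii) it is unique up to $\widetilde\Ort^+(T_h)$. Both claims follow by induction.
\end{proof}

\section{Calculating Degrees}\label{sec:deg}

In this section $T$ is one of the lattices $T_h$; we write $(n,2)$ for its signature and $D=|G_T|$. A \emph{modular form} of weight $w$ is a holomorphic function on the cone over $\cD_T$ which is homogeneous of degree $-w$ and invariant under $\widetilde\Ort^+(T)$. Such forms are the sections of $\lambda^{w}$, where $\lambda$ is the Hodge bundle.

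For an invariant divisor $Z$ on $\cD_T$ we put $\deg Z=(Z\cdot\lambda^{n-1})/\lambda^n$. The intersection numbers are taken on the Baily--Borel compactification of the quotient by a neat subgroup of finite index. There $\lambda$ is ample and the boundary has codimension greater than one. Hence effective divisors have nonnegative degree, and the divisor of a nonzero form of weight $w$ has degree $w$.

For $\gamma\in G_T$ and $s>0$ with $s\equiv q(\gamma)\pmod\Z$, let $Z(s,\gamma)=\sum x^\perp$, the sum being over all $x\in T^*$ with $\bar x=\gamma$ and $q(x)=s$. (If $2\gamma=0$, each hyperplane occurs twice.) Let $P(s,\gamma)$ be the part of the sum in which $x$ is primitive in $T^*$. The degrees of the $Z(s,\gamma)$ are, up to sign, the coefficients of an Eisenstein series \cite[Theorem I]{kud}. These are computed in \cite[Theorem 4.6]{bk}; see also \cite[Section 2]{bm}. The result is as follows.

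\begin{thm}[\cite{kud}, \cite{bk}]\label{thm:kudla}
Put $b_T=(2\pi)^{1+n/2}\big/\big(\Gamma(1+n/2)\sqrt D\big)$. Then
$$\deg Z(s,\gamma)=b_T\,s^{n/2}\prod_p\delta_p,$$
where $\delta_p$ is the limit, as $a\to\infty$, of $p^{-a(n+1)}$ times the number of $x\in(\gamma+T)/p^aT$ with $q(x)\equiv s\pmod{p^a}$.
\end{thm}

As a check on the normalization, take $T=U^2\perp E_8^2$. Then $\deg Z(1,0)=(2\pi)^{10}/(9!\,\zeta(10))=264$, in agreement with the Borcherds product of weight $132$ which vanishes simply on the root hyperplanes.

\begin{lemma}\label{lem:dens}
Suppose that $T\otimes\Z_p$ has a unimodular summand of rank $14$ for every prime $p$. Then $\deg P(s,\gamma)\ge\theta\, b_T\,s^{n/2}$ with $\theta=0.99$. If $T\otimes\Z_2$ also has a unimodular summand of rank $16$, this holds with $\theta=0.995$.
\end{lemma}

\begin{proof}
M\"obius inversion gives
$$P(s,\gamma)=\sum_{c\ge1}\mu(c)\sum_{c\gamma'=\gamma}Z(s/c^2,\gamma'),$$
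where terms with $s/c^2\not\equiv q(\gamma')$ are zero. The substitution $x=px'$ multiplies $p$-adic densities by $p^{-n}$, and $(s/p^2)^{n/2}=p^{-n}s^{n/2}$. So the formula of Theorem \ref{thm:kudla} holds for $P(s,\gamma)$ when each $\delta_p$ is replaced by the density $\delta_p'$ of the solutions outside $pT^*$.

Write $T\otimes\Z_p=N\perp T'$ with $N$ unimodular of rank $2u$. Once the component of $x$ in $T'^*$ is fixed, we must solve $q(v)=t$ in $N$ for some $t\in\Z_p$. Every solution with $v\notin pN$ counts towards $\delta'_p$. Let $\epsilon=\pm1$ be the type of the quadratic space $N/pN$. The number of nonzero solutions modulo $p$ is $p^{2u-1}-\epsilon p^{u-1}$ if $p\nmid t$, and $p^{2u-1}+\epsilon(p-1)p^{u-1}-1$ if $p\mid t$. These solutions are nonsingular, so Hensel's lemma gives
$$\delta_p'\ge1-(p-1)p^{-u}-p^{1-2u}.$$
For $u=7$ the product of these bounds over the odd primes exceeds $0.999$. For $p=2$ the bound exceeds $0.992$ if $u=7$, and $0.996$ if $u=8$.
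\end{proof}

\section{Bounding the Slope}\label{sec:slope}

\subsection{Slope and uniruledness}

Let $H=\sum_{\pm r}r^\perp$ be the sum of the root hyperplanes of $\cD_L$, each taken once.

\begin{defn}
The \emph{slope} $\sigma(L)$ is the infimum of $w/m$ over all integers $m\ge1$ and all nonzero modular forms $F$ of weight $w$ with $\operatorname{div}F\ge mH$.
\end{defn}

\begin{lemma}\label{lem:unir}
If $\sigma(L_d)>19$, then $\widetilde\Ort^+(L_d)\backslash\cD_{L_d}$ and $\cC_d$ are uniruled.
\end{lemma}

\begin{proof}
Let $Y$ be a resolution of the Baily--Borel compactification of the quotient, and suppose that $Y$ is not uniruled. Then $K_Y$ is pseudoeffective \cite[Corollary 0.3]{bdpp}. So $K_Y+\varepsilon\lambda$ is big for each rational $\varepsilon>0$, and $m(K_Y+\varepsilon\lambda)$ has a nonzero section for sufficiently divisible $m$.

Pull this section back to $\cD_L$. The pullback is defined outside a set of codimension two, and extends by Hartogs' theorem. The canonical bundle of $\cD_L$ is $\lambda^{19}$ up to the character $\det$, so we get a modular form $F$ of weight $(19+\varepsilon)m$. The quotient map is ramified along $H$, and therefore $\operatorname{div}F\ge mH$. Letting $\varepsilon\to0$ gives $\sigma(L)\le19$, a contradiction. Hence $Y$ is uniruled, and so is the image of the finite map \eqref{eq:map}.
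\end{proof}

\subsection{Admissible flags}

Fix a flag $x_1,\dots,x_j$ and a subgroup $\Omega\subset\Ort(q_L)$; in three of our four cases $\Omega$ will be trivial. Let $\Gamma_i$ consist of the elements of $\Ort^+(L)$ which act on $G_L$ through $\Omega$ and fix $x_1,\dots,x_i$. Let $\cO_i=\Gamma_{i-1}x_i$, and let $C_i\subset G_L$ be the orbit of $\bar x_i$ under the elements of $\Omega$ fixing $\bar x_1,\dots,\bar x_{i-1}$.

\begin{defn}\label{def:adm}
The flag is \emph{admissible} if

(a) $X$ contains no root of $L$;

(b) every $y\in X$ with $q(y)\in\{q(x_1),\dots,q(x_j)\}$ is one of $\pm x_1,\dots,\pm x_j$;

(c) $C_i\cap(-C_i)=\emptyset$ for all $i$.
\end{defn}

\begin{lemma}\label{lem:orbit}
(i) A vector $y\in L^*$ lies in $\cO_i$ if and only if $\bar y\in C_i$ and $x_1,\dots,x_{i-1},y$ is a flag with matrix $M_i$.

(ii) If the flag is admissible, distinct vectors of $\cO_i$ cut out distinct hyperplanes of $\cD_{i-1}$.
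\end{lemma}

\begin{proof}
(i) The conditions are clearly necessary. If they hold, Theorem \ref{thm:nik}(ii) gives $g\in\Gamma_0$ such that the flags $gx_1,\dots,gx_i$ and $x_1,\dots,x_{i-1},y$ have the same classes. By Lemma \ref{lem:flags}, some $g'\in\widetilde\Ort^+(L)$ takes the first to the second. Then $g'g\in\Gamma_{i-1}$ sends $x_i$ to $y$.

(ii) All vectors of $\cO_i$ have the same norm and the same projection $v$ to $X_{i-1}\otimes\Q$. If $y\ne y'$ cut out the same hyperplane, then $y'-v=-(y-v)$. So $2v=y+y'$ lies in $L^*$, and hence in $X_{i-1}$. The vector $2v-x_i\in X$ has the same norm as $x_i$, so it equals $-x_i$ by (b). Thus $v=0$ and $y'=-y$, contrary to (c).
\end{proof}

\subsection{Restricting modular forms}

Assume that the flag is admissible. A hyperplane $y^\perp$ with $y\in L^*$ contains $\cD_h$ exactly when $y\in X_h$. For $0\le h\le j$ we may therefore define
$$e_h=\deg\big(H|_{\cD_h}\big),\qquad Z_{h,i}=\sum_{y\in\cO_i\setminus X_h}y^\perp|_{\cD_h},\qquad n_{h,i}=|\cO_i\cap X_h| .$$
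These sums are locally finite, and some of their terms are empty. We put
$$I_{h,i}=\deg Z_{h,i}-n_{h,i}\quad\text{if } i\le h+1,\qquad I_{h,i}=0\quad\text{if } i>h+1 .$$
Note that $n_{h,h+1}=0$, so $I_{h,h+1}\ge0$.

\begin{lemma}\label{lem:ineq}
There is an integer $c\ge1$ with the following property. If $F\neq0$ is a modular form of weight $w$ with $\operatorname{div}F\ge mH$, then there are numbers $a_1,\dots,a_j\in\frac1c\Z_{\ge0}$ such that
$$w\ \ge\ m\,e_h+\sum_{i=1}^j a_iI_{h,i}\qquad\text{for all } 0\le h\le j .$$
\end{lemma}

\begin{proof}
Let $c$ be the index of $\widetilde\Ort^+(L)$ in $\Ort^+(L)$. Replacing $F$ by the product of its $c$ translates multiplies $w$ and $m$ by $c$. So it is enough to find integers $a_i\geq0$ when $\operatorname{div}F$ is invariant under $\Ort^+(L)$.

We construct effective $\Gamma_i$-invariant divisors $\cE_i$ on $\cD_i$, beginning with $\cE_0=\operatorname{div}F-mH$. Given $\cE_{i-1}$, let $a_i$ be its multiplicity along $\cD_i$. By invariance and Lemma \ref{lem:orbit}(ii), the divisor
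$$\cE_{i-1}-a_i\sum_{y\in\cO_i}y^\perp|_{\cD_{i-1}}$$
is effective and does not contain $\cD_i$. Let $\cE_i$ be its restriction to $\cD_i$.

Now fix $h$. Put $F_0=F$, and for $1\le i\le h$ let $F_i$ be the restriction to the cone over $\cD_i$ of
$$F_{i-1}(z)\Big/\prod_{y\in\cO_i\cap X_h}\ip yz^{a_i}.$$
By induction on $i$, the function $F_i$ is holomorphic and nonzero, and
$$\operatorname{div}F_i=\cE_i+mH|_{\cD_i}+\sum_{l\le i}a_l\sum_{y\in\cO_l\setminus X_h}y^\perp|_{\cD_i}.$$
The group $\widetilde\Ort^+(T_h)$ fixes all the linear forms by which we have divided. Hence $F_h$ is a modular form for $T_h$, of weight $w+\sum_{i\le h}a_in_{h,i}$. Taking degrees,
$$w+\sum_{i\le h}a_in_{h,i}=\deg\cE_h+m\,e_h+\sum_{i\le h}a_i\deg Z_{h,i}.$$
It remains to observe that $\cE_j\ge0$, and that $\cE_h\ge a_{h+1}Z_{h,h+1}$ for $h<j$.
\end{proof}

The numbers $a_i$ do not depend on $h$, so the inequalities can be combined.

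\begin{thm}\label{thm:crit}
Given an admissible flag, let $t_0,\dots,t_j\ge0$ be weights, not all zero, such that $\sum_ht_hI_{h,i}\ge0$ for every $i$. Then
$$\sigma(L)\ \ge\ \frac{\sum_ht_he_h}{\sum_ht_h}.$$
\end{thm}

\begin{proof}
Multiply the inequalities of Lemma \ref{lem:ineq} by the $t_h$ and add.
\end{proof}

For the empty flag this is the bound $\sigma(L)\ge\deg H$ recalled in Section \ref{sec:intro}.

\section{Analyzing Flags to Estimate $e_h$ and $I_{h,i}$}\label{sec:comp}

Only lower bounds for degrees are needed, so we may omit as many hyperplanes as we like. On the other hand, admissibility and the numbers $n_{h,i}$ require a complete list of the short vectors of $X$.

\subsection{Finding the short vectors}

\begin{lemma}\label{lem:short}
If all eigenvalues of $A_j$ are less than $3D_j/2$, then every nonzero $y\in X$ with $q(y)\le1$ has the form $\pm x_i$ or $\pm x_i\pm x_l$ with $i\ne l$.
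\end{lemma}

\begin{proof}
The Gram matrix of the flag is $D_jA_j^{-1}$, and its eigenvalues exceed $2/3$. So $q(\sum c_ix_i)>\frac13\sum c_i^2$, and $q(y)\le1$ forces $\sum c_i^2\le2$.
\end{proof}

\subsection{Listing the hyperplanes}\label{sec:lists}

Let $B_h=\theta\,b_{T_h}$, with $\theta$ as in Lemma \ref{lem:dens}. For a finite list $R$ of positive numbers, repetitions allowed, put
$$\psi_h(R)=B_h\sum_{\nu\in R}\Big(\frac{\nu}{2D_h}\Big)^{(19-h)/2}.$$

First consider the roots. We sort them by their vector $k\in\Z^h$ of products with $x_1,\dots,x_h$, taken up to sign. By Lemma \ref{lem:coset}, those with $k=0$ contribute $\frac12Z(1,0)$ to $H|_{\cD_h}$, and those with a given $k\ne0$ contribute a divisor $Z(1-Q_h(k),\gamma)$. Let $R_i$ be a list of positive values of
\begin{equation}\label{eq:R}
2D_h-k^tA_hk,\qquad k_1=\dots=k_{i-1}=0,\quad k_i=1,
\end{equation}
coming from distinct vectors $k$. Lemma \ref{lem:dens} gives
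\begin{equation}\label{eq:e}
e_h\ \ge\ \tfrac12B_h+\sum_{i\le h}\psi_h(R_i).
\end{equation}

Next consider $\cO_i$, where $i\le h+1$. Take $\gamma\in C_i$ and $\kappa$ as in Lemma \ref{lem:coset}, with $\kappa_l=\ip{x_i}{x_l}$ for $l<i$, and suppose that
\begin{equation}\label{eq:nu}
\nu=2D_h\big(q(x_i)-Q_h(\kappa)\big)
\end{equation}
is positive. Let $y$ belong to the set in that lemma, with $q(y)=q(x_i)$. If the projection of $y$ is primitive in $T_h^*$, then $x_1,\dots,x_{i-1},y$ span a primitive sublattice of $L^*$, and so $y\in\cO_i$ by Lemma \ref{lem:orbit}(i). Thus each pair $(\gamma,\kappa)$ contributes a divisor $P(\nu/2D_h,\gamma')$ to $Z_{h,i}$, and the contributions of distinct pairs add. We use the following pairs.

\begin{enumerate}
\item For $i\le h$, take $\gamma=\bar x_i$ and $\kappa_l=\ip{x_i}{x_l}-k_l$, where $k\in\Z^h$ and $k_1=\dots=k_{i-1}=0$. Then $\nu=2k_iD_h-k^tA_hk$. With $k_i=1$ we recover the list $R_i$.
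\item The same choice with $k_i=2$ gives $\nu=4D_h-k^tA_hk$.
\item For $i=h+1$, take $\gamma=\bar x_i$ and $\kappa_l=\ip{x_i}{x_l}$. Then $\nu=D_{h+1}$.
\item If $\Omega$ is nontrivial, there may be pairs with $\gamma\ne\bar x_i$.
\end{enumerate}

If $S_i$ is a list of values of types (2)--(4), and $R_{h+1}$ is taken to be empty, then
\begin{equation}\label{eq:I}
I_{h,i}\ \ge\ \psi_h(R_i)+\psi_h(S_i)-n_{h,i}.
\end{equation}
Every vector $k$ which we use has at most two nonzero entries, and the second of these, if any, is $\pm1$. So the values of types (1) and (2) can be read off directly from $A_h$.

\begin{ex}\label{ex:48}
Let $d=48$, with $\Omega$ trivial, and take the flag of length $5$ in Table \ref{ta:flags}.
\end{ex}

\begin{sone}
Check admissibility.
\end{sone}
Here $D_5=365$, and $A_5$ is shown in Table \ref{ta:duals}. Its absolute row sums are at most $410<3D_5/2$, so Lemma \ref{lem:short} applies. We have $q(x_i)<1$, while $q(x_i\pm x_l)\ge116/96$ for $i\neq l$. The ten classes $\pm\bar x_i$ are distinct. So the flag is admissible, and $n_{5,i}=1$ for all $i$.

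\begin{stwo}
List the hyperplanes.
\end{stwo}
For $i=1$, the vectors
$$(1,0,0,0,0),\ (1,-1,0,0,0),\ (1,0,-1,0,0),\ (1,0,0,1,0),\ (1,0,0,0,1)$$
give $R_1=(450,274,274,254,254)$, and $(2,0,0,0,0)$ gives $S_1=(340)$. The other lists are in Table \ref{ta:lists}.

\begin{sthree}
Evaluate.
\end{sthree}
The lattice $T_5$ has rank $16$ and $365=5\cdot73$, so we may take $\theta=0.995$. Then $B_5>25.10$, and
\begin{align*}
I_{5,1}&>25.10\cdot\frac{450^7+2\cdot274^7+2\cdot254^7+340^7}{730^7}-1>0.05,\\
e_5&>25.10\,(0.5+0.26459)>19.19 .
\end{align*}
The other $I_{5,i}$ exceed $0.37$. Theorem \ref{thm:crit}, with $t_5$ as the only nonzero weight, gives $\sigma(L_{48})\ge19.19$.

\subsection{Using symmetries of the discriminant form}\label{sec:54}

For $d=54$ we have $G_L=\Z/3\oplus\Z/18$ and $108\,q(\alpha,\beta)=36\alpha^2-3\beta^2$. The maps
$$(\alpha,\beta)\mapsto(-\alpha,\beta),\qquad(\alpha,\beta)\mapsto(\alpha-\beta,\,6\alpha+7\beta)$$
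are automorphisms of $q_L$. They generate a group $\Omega$ of order $6$ which fixes $(0,3)$ and permutes $(1,5)$, $(-1,5)$, $(0,11)$ in all possible ways. For the flag in Table \ref{ta:flags}, put $\gamma=(0,11)$. Then
$$C_1=\{\bar x_1\},\quad C_2=\{\bar x_2,\bar x_3,\gamma\},\quad C_3=\{\bar x_3,\gamma\},\quad C_4=\{\bar x_4\}.$$
Formula \eqref{eq:nu} now supplies the following values of type (4).

\begin{itemize}
\item For $h=2$ and $i=2$, each of the classes $\bar x_3$ and $\gamma$, with $54\kappa=(9,-3)$, gives $128$.
\item For $h=3$ and $i=2,3$, the class $\gamma$ with $54\kappa=(9,-3,-3)$ gives $160$.
\item For $h=4$ and $i=2,3$, the class $\gamma$ gives $128$ twice, with $54\kappa=(9,-3,-3,-24)$ and with $54\kappa=(9,-3,-3,30)$.
\item For $h=3,4$ and $i=2$, take the class $\bar x_3$ and $\kappa_l=\ip{x_3}{x_l}-k_l$, where $k_3\in\{1,2\}$ and the other $k_l$ vanish. This gives $154,104$ for $h=3$ and $152,96$ for $h=4$.
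\end{itemize}

\section{Tables of Flags and Application to Cubic Fourfolds}\label{sec:data}

Table \ref{ta:flags} gives the classes, in the coordinates of Section \ref{sec:Ld}, and the matrix of a flag for each of the four discriminants. The group $\Omega$ is that of Section \ref{sec:54} for $d=54$, and is trivial otherwise. Table \ref{ta:duals} has one row for each level $h$ with nonzero weight $t_h$; its matrices can be checked from the identity $M_hA_h=dD_h\cdot\mathrm{Id}$. Table \ref{ta:lists} gives the lists of Section \ref{sec:lists}. The entries under $B_h$, $e_h$ and $I_{h,i}$ are lower bounds, the last two obtained from \eqref{eq:e} and \eqref{eq:I} by rounding down.

\begin{table}[ht]
\caption{The four flags}\label{ta:flags}
\begin{tabular}{|c|l|c|}
\hline
$d$ & Classes $\bar x_1,\dots,\bar x_j$ & $M$\\
\hline
48 & $(0,3),(1,7),(-1,7),(1,4),(-1,4)$ &
\rule[-22pt]{0pt}{50pt}$\mat{69&-15&-15&12&12\\-15&77&13&-4&-20\\-15&13&77&-20&-4\\12&-4&-20&80&16\\12&-20&-4&16&80}$\\
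\hline
50 & $24,\ 3,\ 21,\ 12$ &
\rule[-18pt]{0pt}{42pt}$\mat{72&-16&-12&-14\\-16&73&11&-8\\-12&11&77&-6\\-14&-8&-6&68}$\\
\hline
54 & $(0,3),(1,5),(-1,5),(0,4)$ &
\rule[-18pt]{0pt}{42pt}$\mat{81&9&9&18\\9&69&-3&-6\\9&-3&69&-6\\18&-6&-6&60}$\\
\hline
56 & $7,\ 14,\ 3,\ 11,\ 24$ &
\rule[-22pt]{0pt}{50pt}$\mat{77&-14&-7&-7&0\\-14&84&-14&-14&0\\-7&-14&85&13&8\\-7&-14&13&85&-8\\0&0&8&-8&64}$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The levels used, and their weights}\label{ta:duals}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$d$ & $h$ & $D_h$ & $A_h$ & $\theta$ & $B_h$ & $e_h$ & $t_h$\\
\hline
48 & 5 & 365 &
\rule[-21pt]{0pt}{48pt}$\mat{280&40&40&-25&-25\\40&256&-36&-14&59\\40&-36&256&59&-14\\-25&-14&59&246&-46\\-25&59&-14&-46&246}$
& 0.995 & 25.10 & 19.19 & 1\\
\hline
50 & 0 & 50 & & 0.995 & 29.84 & 14.92 & 1\\
 & 3 & 148 &
\rule[-13pt]{0pt}{32pt}$\mat{110&22&14\\22&108&-12\\14&-12&100}$
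& 0.995 & 30.95 & 18.24 & 6\\
 & 4 & 186 &
\rule[-17pt]{0pt}{40pt}$\mat{147&33&21&36\\33&139&-13&22\\21&-13&127&14\\36&22&14&148}$
& 0.995 & 31.65 & 19.71 & 17\\
\hline
54 & 2 & 102 &
\rule[-9pt]{0pt}{24pt}$\mat{69&-9\\-9&81}$
& 0.995 & 31.59 & 17.16 & 1\\
 & 3 & 128 &
\rule[-13pt]{0pt}{32pt}$\mat{88&-12&-12\\-12&102&6\\-12&6&102}$
& 0.995 & 33.29 & 18.94 & 13\\
 & 4 & 128 &
\rule[-17pt]{0pt}{40pt}$\mat{96&-16&-16&-32\\-16&104&8&16\\-16&8&104&16\\-32&16&16&128}$
& 0.99 & 37.96 & 21.87 & 2\\
\hline
56 & 4 & 234 &
\rule[-17pt]{0pt}{40pt}$\mat{180&36&18&18\\36&171&27&27\\18&27&163&-19\\18&27&-19&163}$
& 0.995 & 28.21 & 18.18 & 5\\
 & 5 & 260 &
\rule[-21pt]{0pt}{48pt}$\mat{200&40&20&20&0\\40&190&30&30&0\\20&30&184&-24&-26\\20&30&-24&184&26\\0&0&-26&26&234}$
& 0.99 & 29.59 & 20.45 & 3\\
\hline
\end{tabular}
\end{table}

{\small
\begin{longtable}{|c|c|c|l|l|r|}
\caption{The lists of hyperplanes}\label{ta:lists}\\
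\hline
$d$ & $h$ & $i$ & $R_i$ & $S_i$ & $I_{h,i}$\\
\hline
\endfirsthead
\hline
$d$ & $h$ & $i$ & $R_i$ & $S_i$ & $I_{h,i}$\\
\hline
\endhead
48 & 5 & 1 & 450, 274, 274, 254, 254 & 340 & $0.05$\\
 & & 2 & 474, 290, 256, 346 & & $0.41$\\
 & & 3 & 474, 346, 256 & & $0.37$\\
 & & 4 & 484, 330 & & $0.51$\\
 & & 5 & 484 & & $0.41$\\
\hline
50 & 0 & 1 & & 72 & $1.31$\\
\hline
50 & 3 & 1 & 186, 122, 114 & 152, 132, 108 & $0.00$\\
 & & 2 & 188, 112 & 160 & $0.05$\\
 & & 3 & 196 & & $0.14$\\
 & & 4 & & 186 & $0.75$\\
\hline
50 & 4 & 1 & 225, 152, 140, 149 & 156, 149, 152 & $-0.07$\\
 & & 2 & 233, 132, 129 & 188 & $0.16$\\
 & & 3 & 245, 125 & & $0.38$\\
 & & 4 & 224 & 152 & $-0.26$\\
\hline
54 & 2 & 1 & 135 & 132 & $0.72$\\
 & & 2 & 123 & 128, 128 & $0.63$\\
\hline
54 & 3 & 1 & 168, 90, 90 & & $0.16$\\
 & & 2 & 154 & 104, 154, 104, 160 & $-0.04$\\
 & & 3 & 154 & 104, 160 & $0.37$\\
 & & 4 & & 128 & $0.13$\\
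\hline
54 & 4 & 1 & 160, 88, 88, 96 & & $0.16$\\
 & & 2 & 152 & 96, 152, 96, 128, 128 & $-0.02$\\
 & & 3 & 152 & 96, 128, 128 & $0.20$\\
 & & 4 & 128 & & $-0.80$\\
\hline
56 & 4 & 1 & 288, 189, 161, 161 & 216, 189 & $-0.10$\\
 & & 2 & 297, 188, 188 & 252 & $0.26$\\
 & & 3 & 305, 180 & & $0.15$\\
 & & 4 & 305 & & $0.13$\\
 & & 5 & & 260 & $0.34$\\
\hline
56 & 5 & 1 & 320, 210, 176, 176 & 240, 210 & $0.25$\\
 & & 2 & 330, 206, 206 & & $0.31$\\
 & & 3 & 336, 200 & & $0.42$\\
 & & 4 & 336 & & $0.39$\\
 & & 5 & 286 & & $-0.55$\\
\hline
\end{longtable}
}

\begin{lemma}\label{lem:check}
The flags of Table \ref{ta:flags} exist and are admissible. For $i\le h$ we have $n_{h,i}=1$, except that $n_{3,2}=n_{4,2}=2$ when $d=54$. The values of $\theta$ in Table \ref{ta:duals} are permitted by Lemma \ref{lem:dens}.
\end{lemma}

\begin{proof}
Each $M$ satisfies \eqref{eq:cong}, and is positive definite because it is strictly diagonally dominant. So the flags exist by Lemma \ref{lem:flags}.

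For $d=48,50,56$ the largest absolute row sum of $A_j$ is $410$, $237$, $290$ respectively, which is less than $3D_j/2$. For $d=54$ the absolute row sums are $160,144,144,192$, and $3D_j/2=192$. As no entry is zero and the sums are not all equal, the eigenvalues are again less than $3D_j/2$. Thus Lemma \ref{lem:short} applies in all cases. Inspecting $M_{ii}+M_{ll}-2|M_{il}|$, we find that the nonzero vectors of $X$ with $q\le1$ are the $\pm x_i$, which have $q<1$, and, for $d=54$ only, $\pm(x_1-x_4)$, which have $q=105/108$. This proves (a) and (b) of Definition \ref{def:adm}. Condition (c) is visible from the classes. By (b), $\cO_i\cap X_h$ consists of vectors $\pm x_l$, and the values of $n_{h,i}$ follow from Lemma \ref{lem:orbit}(i).

The unimodular Jordan component of $T_h\otimes\Z_p$ has rank $21-h-\ell_p$, where $\ell_p$ is the number of generators of the $p$-part of $G_{T_h}$. For $p=2$ this rank is even. The bound $\ell_p\le\operatorname{ord}_pD_h$ gives what is needed, except for $p=2$ in the two rows with $D_h=128$. In those rows the subgroup generated by $\bar x_1$ contains the $2$-part of $G_L$, so $\ell_2\le h$ by \eqref{eq:gens}. The rank is then at least $16$ for $h=3$ and at least $14$ for $h=4$.
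\end{proof}

\begin{thm}\label{thm:main}
We have
$$\sigma(L_{48})\ge19.19,\quad\sigma(L_{50})\ge19.14,\quad\sigma(L_{54})\ge19.19,\quad\sigma(L_{56})\ge19.03 .$$
The moduli spaces $\cC_{48}$, $\cC_{50}$, $\cC_{54}$ and $\cC_{56}$ are uniruled. Consequently $\cC_d$ is uniruled for every discriminant $d\le56$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:crit} with the weights of Table \ref{ta:duals}. The coefficients $I_{h,i}$ at these levels which are not listed in Table \ref{ta:lists} have $i>h$, so they are nonnegative. The sums $\sum_ht_hI_{h,i}$ which involve a negative entry are bounded below as follows:
$$
\begin{array}{lll}
d=50, & i=1: & 1.31+6\cdot0-17\cdot0.07=0.12,\\
 & i=4: & 6\cdot0.75-17\cdot0.26=0.08,\\[3pt]
d=54, & i=2: & 0.63-13\cdot0.04-2\cdot0.02=0.07,\\
 & i=4: & 13\cdot0.13-2\cdot0.80=0.09,\\[3pt]
d=56, & i=1: & -5\cdot0.10+3\cdot0.25=0.25,\\
 & i=5: & 5\cdot0.34-3\cdot0.55=0.05.
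\end{array}
$$
Hence the theorem applies. The case $d=48$ is Example \ref{ex:48}, and in the other cases we get
\begin{align*}
\sigma(L_{50})&\ge(14.92+6\cdot18.24+17\cdot19.71)/24>19.14,\\
\sigma(L_{54})&\ge(17.16+13\cdot18.94+2\cdot21.87)/16>19.19,\\
\sigma(L_{56})&\ge(5\cdot18.18+3\cdot20.45)/8>19.03 .
\end{align*}
By Lemma \ref{lem:unir}, the four spaces are uniruled. Every other discriminant $d\le56$ is at most $44$, and is covered by \cite{has}, \cite{nuer} and \cite{lai}.
\end{proof}

\begin{rmk}
The argument is numerical. It does not exhibit the rational curves, and it leaves open whether these four spaces are unirational. Theorem \ref{thm:crit} holds for every $d$, but we have not found a flag which settles the next case, $d=60$.
\end{rmk}

\end{document}
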